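\documentclass[12pt,a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumerate,hyperref}

\newcommand{\Laz}{\mathbb{L}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bl}{\mathrm{Bl}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the Conner--Floyd theorem for derived algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Annala's theorem that the derived algebraic cobordism ring of a quasi-projective derived scheme specializes to its Grothendieck ring $K^0$. The proof starts directly from two of the defining relations of the theory. It needs no theory of Chern classes, no projective bundle formula for cobordism, and no comparison with the theory of Levine and Morel.
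\end{abstract}

\tableofcontents

\section{Introduction}

Conner and Floyd \cite{CF} showed that complex $K$-theory is obtained from complex cobordism by a change of coefficients, and Levine and Morel \cite{LM} proved the algebraic counterpart for smooth varieties. In \cite{An1}, Annala built a bivariant theory $\Omega^*$ out of the derived bordism groups of Lowrey and Sch\"urg \cite{LS}. This attaches a cobordism ring $\Omega^*(X)$ to every quasi-projective derived scheme, however singular. The main theorem of \cite{An1} says that the Conner--Floyd isomorphism holds for all of these rings.

\subsection{Summary of results}

Let $\Laz$ be the Lazard ring. We make $\Z[\beta^{\pm1}]$ an $\Laz$-algebra using the formal group law $u+v-\beta uv$, and write $\Z_m$ for its quotient by $\beta-1$. We give a new proof of the following result \cite[Section 4.1]{An1}, which is Theorem \ref{Main} below.

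\begin{thm*}[Annala]
Let $X$ be a quasi-projective derived scheme over a field of characteristic $0$. Then $[f\colon V\to X]\mapsto[f_*\OO_V]$ defines an isomorphism of rings
$$\omega\colon \Z_m\otimes_\Laz\Omega^*(X)\longrightarrow K^0(X).$$
Equivalently, its graded version $\Z[\beta^{\pm1}]\otimes_\Laz\Omega^*(X)\to K^0(X)[\beta^{\pm1}]$ is an isomorphism.
\end{thm*}

We change coefficients at the outset and work only in $A(X):=\Z_m\otimes_\Laz\Omega^*(X)$, where divisors obey inclusion--exclusion. Applying this rule on two kinds of blow ups gives everything we need.
\begin{enumerate}
\item On blow ups of linear subspaces, it gives a telescoping sum showing that $[\Proj^n]=1$ (Lemma \ref{Pn}). This allows us to write the inverse of $\omega$ in closed form, as the pushforward of a single twisted Euler class (Construction \ref{Ch}).
\item On the deformation to the normal bundle, it shows that a class vanishing on both components of the special fibre vanishes on the general fibre (Lemma \ref{Deformation}). This one statement yields both the splitting principle and the surjectivity of the inverse map.
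\end{enumerate}

\subsection{Related work}

The proof in \cite{An1} rests on a theory of Chern classes for $\Omega^*$. These are pulled back from Grassmannians, shown to be independent of choices, and extended to all bundles by power series manipulations. On Grassmannians they come from the theory of Levine and Morel, by way of the algebraic Spivak theorem of \cite{LS} (see also \cite{An4}), which uses resolution of singularities.

The closest earlier work is Annala's second proof \cite{An3}, generalized in \cite{An5} and \cite[Section 5.3]{An6}. It builds on the computation of precobordism with line bundles and the weak projective bundle formula of Annala and Yokura \cite{AY}. It then constructs all Chern classes, proves their nilpotence and the Whitney formula, and shows that the resulting Chern character commutes with all Gysin pushforwards. None of these steps is needed here. Those papers also treat more general bases and a theory with fewer relations, which we do not discuss. A Conner--Floyd isomorphism for a different cobordism theory, defined by motivic spectra, is proved in \cite{AHI}.

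Several of our ideas are borrowed. Inverting $\omega$ by an integral Chern character is the strategy of \cite{CF,LM,An1}. Deformation to the normal bundle is the classical route to Riemann--Roch \cite[Section 15.2]{Ful}, and its derived version is used for this purpose in \cite{An1}. Our Lemma \ref{Embedding} is a variant of Panin's lemma, for which see \cite{Na}. The properties of Euler classes in Lemma \ref{Euler} are known from \cite{LS,AY,An3}, and blowing up a derived vanishing locus to obtain a line subbundle is a device of \cite{An3}. The value of $[\Proj^n]$ is well known, and our computation is in the spirit of the degenerations of \cite{LP}. What we add is the observation that this computation, the formula (\ref{ChFormula}) and the induction in Proposition \ref{Splitting} can replace all of the structure theory above.

\subsection{On the characteristic 0 assumption}

We keep this assumption in order to match \cite{An1}. It plays no role in Sections \ref{Computations} and \ref{Comparison}, which contain the proof.

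\section{Background}

This section fixes notation and states the foundational facts that we use. All derived schemes are quasi-projective over the ground field $k$. Fibre products, vanishing loci $V(s)$ and operations on sheaves are derived, and $\tau_0$ denotes classical truncation. A map of connective sheaves is \emph{surjective} if it is so on $\pi_0$. Working one component at a time, we treat ranks and virtual dimensions as constant.

\subsection{Derived algebraic geometry}

If $\mathcal F$ is a connective perfect complex on $X$, then some twist $\mathcal F(m)$, $m\geq 0$, is generated by finitely many global sections (cf.\ \cite[Section 2]{An5}). Indeed, $X$ is covered by finitely many affine opens $X_u$, with $u$ a section of a fixed $\OO(d)$, and $\Gamma(X_u,\mathcal F)$ is the colimit of the $\Gamma(X,\mathcal F(nd))$. Consequently total spaces and projectivizations of vector bundles are quasi-projective, and every line bundle is pulled back from a product of two projective spaces.

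The projective bundle $\Proj(G)$ parametrizes line subbundles of $G$. Its section given by a line subbundle $L\subset G$ is the vanishing locus of $\OO(-1)\to G/L$. A \emph{divisor} is a quasi-smooth closed embedding $D\hookrightarrow X$ of virtual codimension one. The fibre $\OO(-D)$ of $\OO_X\to\OO_D$ is then a line bundle, and $D$ is the vanishing locus of $\OO(-D)\to\OO_X$ \cite[Section 3]{KR}.

Let $K^0(X)$ be the Grothendieck ring of perfect complexes. It has pushforwards along proper quasi-smooth maps, satisfying base change and the projection formula. We use two more standard facts.
\begin{enumerate}[(K1)]
\item $K^0(X)$ is also the Grothendieck group of vector bundles modulo exact sequences. This follows from global generation by the usual resolution argument \cite[Section 5]{An2}.
\item If $G$ has rank $n+1$, then $K^0(\Proj(G))$ is a free $K^0(X)$-module on $[\OO],\dots,[\OO(-n)]$ \cite{Kh}. In particular, pullback to a flag bundle is injective on $K^0$.
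\end{enumerate}

Finally, we need derived blow ups.

\begin{thm}[{Khan--Rydh \cite[Section 4.1]{KR}}]\label{BlowUp}
A quasi-smooth closed embedding $C\hookrightarrow T$ has a blow up $b\colon M\to T$, which is proper and quasi-smooth. It comes with a divisor $P\hookrightarrow M$ and a map $P\to C$ over $T$, and the following hold.
\begin{enumerate}[(i)]
\item These data commute with base change. For the origin of an affine space they are the classical blow up and its exceptional divisor.
\item $P\to C$ is the projectivized normal bundle.
\item Suppose $C\hookrightarrow T'\hookrightarrow T$, where the first map is a divisor and the second is a quasi-smooth closed embedding. Then $T'\hookrightarrow T$ lifts to a quasi-smooth closed embedding $j\colon T'\hookrightarrow M$. The divisor $P$ pulls back along $j$ to $C$, and the induced map $C\to P$ is a section of $P\to C$.
\end{enumerate}
\end{thm}

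Let $I$ be the fibre of $\OO_T\to\OO_C$. Locally on $T$, the embedding of $C$ is a base change of the origin of an affine space. It therefore follows from (i) that the natural map $b^*I\to\OO(-P)$ is surjective, and that $N+1$ generating sections of a twist of $I$ define a closed embedding $M\hookrightarrow\Proj^N\times T$. In particular, $M$ is quasi-projective.

\subsection{Derived algebraic cobordism}

We recall the definition from \cite{An1}. The group $\M^*(X\to Y)$ is generated by the classes $[V\to X]$ of proper maps for which $V\to Y$ is quasi-smooth, with disjoint union as sum. The theory $\Omega^*$ is the quotient of $\Laz\otimes\M^*$ by the bivariant ideal generated by the relations that \cite{LS} imposes on the groups $\Laz\otimes\M^*(X\to pt)$. These are the homotopy fibre, formal group law and strict normal crossing relations. One sets $\Omega^*(X)=\Omega^*(X\xrightarrow{\mathrm{id}}X)$.

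Thus $A(X)=\Z_m\otimes_\Laz\Omega^*(X)$ is a commutative ring, generated as a group by the classes of proper quasi-smooth maps $V\to X$. We write $[V]$ when the target is clear. Products and pullbacks are given by fibre products, and we also write $\alpha|_{X'}$ for the pullback of $\alpha$ to $X'$. For $f$ proper and quasi-smooth, the pushforward $f_!$ is given by composition. Base change and the projection formula hold already for cycles.

We will use only the following two relations. The first is a homotopy fibre relation:
\begin{equation}\label{RelH}
[0]=[\infty]\quad\text{in }A(\Proj^1).
\end{equation}
The second is the normal crossing relation for two smooth connected divisors $D_1,D_2$ meeting transversally in a smooth variety $W$. For the group law $u+v-uv$ it reads
\begin{equation}\label{RelD}
[D_1+D_2]=[D_1]+[D_2]-[D_1\cap D_2]\quad\text{in }A(W).
\end{equation}
These relations are imposed over $W\to pt$ (with $W=\Proj^1$ in the first case), but they hold over the identity of $W$ as well. Indeed, pulling back along $W\to pt$ and multiplying on the left by the orientation of the diagonal of $W$ preserves bivariant ideals, and takes each cycle $[V\to W]$ to the cycle of the same name.

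The maps $\omega\colon A(X)\to K^0(X)$ are ring homomorphisms commuting with pullbacks and pushforwards.

\begin{rem}
For completeness, we recall why $\omega$ is well defined. Its formula gives a map from $\Laz\otimes\M^*$ to the bivariant $K$-theory of relatively perfect complexes. The kernel is a bivariant ideal, so it suffices to check the relations of \cite{LS} in the Grothendieck groups $G_0$ of coherent sheaves. The first two families hold because intersecting with the vanishing locus of a section of a line bundle $L$ acts as $1-[L^\vee]$. For a normal crossing divisor $D=\sum n_iD_i$, let the variable $u_i$ act on $G_0(D)$ as $1-[\OO(-D_i)]$. Since $u_i[\OO_{D_j}]=u_j[\OO_{D_i}]$, the rule $u_i\mapsto[\OO_{D_i}]$ extends to a $\Z[u_1,u_2,\dots]$-linear map on the ideal generated by the $u_i$. Both sides of the third relation equal the image of $1-\prod(1-u_i)^{n_i}$. For the side built from the group law this is the definition, and for $[\OO_D]$ it follows by removing one component at a time.
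\end{rem}

\section{Computations in $A$}\label{Computations}

In this section we draw the consequences of (\ref{RelH}) and (\ref{RelD}).

\subsection{Euler classes}

The \emph{Euler class} of a vector bundle $E$ on $X$ is the class $e(E)=[V(0)]\in A(X)$ of the vanishing locus of its zero section. It commutes with pullbacks.

\begin{lem}\label{Euler}
Euler classes have the following properties.
\begin{enumerate}[(a)]
\item $e(E)=[V(s)]$ for every section $s$ of $E$.
\item $e(E)=e(E')e(E'')$ for every exact sequence $0\to E'\to E\to E''\to0$.
\item $e(L\otimes L')=e(L)+e(L')-e(L)e(L')$ for all line bundles $L$ and $L'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $x$ be a section of $\OO_{\Proj^1}(1)$ cutting out $\infty$, and consider $[V(xs)]\in A(\Proj^1\times X)$. Multiply it by the two sides of (\ref{RelH}) and push forward to $X$. The results are $[V(s)]$ and $[V(0)]$.

(b) Consider the embeddings of total spaces $X\xrightarrow{z}E'\xrightarrow{\iota}E$, and the projection $p\colon E\to X$. Tautological sections of $\iota^*p^*E'$, $p^*E''$ and $p^*E$ cut out $z$, $\iota$ and $\iota z$ respectively. By (a) and the projection formula,
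$$p^*e(E)=\iota_!z_!(1)=\iota_!\iota^*p^*e(E')=p^*e(E')\,p^*e(E'').$$
Now restrict to the zero section.

(c) We may assume that $X$ is a product of projective spaces. On the total space of $L\oplus L'$, the two tautological sections cut out smooth connected transversal divisors, and their product cuts out the sum of these divisors. Apply (\ref{RelD}) and (a), and restrict to the zero section.
\end{proof}

Put $\ell(L)=1-e(L^\vee)$. We have $\ell(\OO)=1$ by (a), and $\ell(L\otimes L')=\ell(L)\ell(L')$ by (c). Moreover $\omega(\ell(L))=[L]$, since the structure sheaf of the vanishing locus of a map $L\to\OO$ is the cofibre of that map.

We say that $E$ is \emph{flagged} if it is an iterated extension of line bundles $L_1,\dots,L_r$, which we call its \emph{factors}. In that case (b) gives
\begin{equation}\label{EulerFlag}
e(E)=\prod_{i=1}^r\bigl(1-\ell(L_i^\vee)\bigr).
\end{equation}

\subsection{Projective spaces}

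\begin{lem}\label{Pn}
We have $[\Proj^n]=1$ in $A(pt)$ for all $n\geq0$.
\end{lem}

\begin{proof}
Write $p_i=[\Proj^i]$, so that $p_0=1$. Let $n\geq1$, and assume that $p_i=1$ for $i<n$. For $-1\le i\le n-1$, let $b_i\in A(pt)$ be the class of the blow up of $\Proj^n$ along a linear subspace $\Proj^i$, where $\Proj^{-1}=\emptyset$. Then $b_{-1}=b_{n-1}=p_n$.

For $0\le i\le n-1$, consider the preimages of two hyperplanes in $\bl_{\Proj^i}\Proj^{n+1}$. A hyperplane not containing $\Proj^i$ has preimage $\bl_{\Proj^{i-1}}\Proj^n$. The preimage of a hyperplane containing $\Proj^i$ is the sum of $\bl_{\Proj^i}\Proj^n$ and the exceptional divisor $\Proj^i\times\Proj^{n-i}$, which meet transversally in $\Proj^i\times\Proj^{n-i-1}$. Applying Lemma \ref{Euler} (a) and (c) and pushing forward to the point, we obtain
$$b_{i-1}-b_i=p_i\,(p_{n-i}-p_{n-i-1}).$$
Sum over $i$. The left hand sides add up to $0$. The right hand side is $p_n-1$ for $i=0$, and vanishes for $i>0$.
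\end{proof}

\begin{cor}\label{Chi}
Let $\pi\colon\Proj^n\times X\to X$ be the projection and let $t=\ell(\OO_{\Proj^n}(1))$. For all $m\in\Z$ and $\alpha\in A(X)$,
$$\pi_!(t^m\,\pi^*\alpha)=\chi(\Proj^n,\OO(m))\,\alpha.$$
\end{cor}

\begin{proof}
By base change and the projection formula, we may take $X=pt$ and $\alpha=1$. The class $h=1-t^{-1}$ is that of a hyperplane, so $h^i=[\Proj^{n-i}]$ for $i\leq n$ and $h^{n+1}=0$. Hence $t^m=(1-h)^{-m}$ is an integral combination of linear subspaces, and $\pi_!(t^m)$ is an integer multiple of $1$ by Lemma \ref{Pn}. Applying $\omega$ identifies the integer.
\end{proof}

\subsection{Deformation and splitting}

Let $Z\hookrightarrow Y$ be a quasi-smooth closed embedding. Let $b\colon M\to\Proj^1\times Y$ be the blow up along $C=\infty\times Z$, with exceptional divisor $P$, and let $j\colon\Proj^1\times Z\hookrightarrow M$ be the lift from Theorem \ref{BlowUp} (iii). We identify $Y$ with the fibre of $M$ over $0\in\Proj^1$. The projection $q\colon M\to Y$ is then a proper quasi-smooth retraction.

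\begin{lem}\label{Deformation}
There is a divisor $B\hookrightarrow M$ with the following properties.
\begin{enumerate}[(a)]
\item If $\alpha\in A(M)$ satisfies $\alpha|_P=0$ and $\alpha|_B=0$, then $\alpha|_Y=0$.
\item $B$ does not meet the image of $j$.
\item If $Z=V(s)$ for a section $s$ of a vector bundle $E$ on $Y$, then the pullback of $E$ to $B$ has a line subbundle.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be the fibre of $\OO_{\Proj^1\times Y}\to\OO_C$. As $C$ lies in $\infty\times Y$, the equation $x\colon\OO_{\Proj^1}(-1)\to\OO$ of $\infty\times Y$ factors canonically through $I$. Composing with $b^*I\to\OO(-P)$, we get a factorization of $x$ on $M$ as
$$\OO_{\Proj^1}(-1)\xrightarrow{x'}\OO(-P)\xrightarrow{\sigma}\OO,$$
where $\sigma$ is the equation of $P$. Define $B=V(x')$.

(a) We have $\OO(Y)\simeq\OO(P)\otimes\OO(B)$, so Lemma \ref{Euler} gives
$$[Y]=[P]+[B]-[P][B]\quad\text{in }A(M).$$
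By the projection formula $\alpha[P]=\alpha[B]=0$. Hence $\alpha|_Y=q_!(\alpha[Y])=0$.

(b) On the classical scheme $\Proj^1\times\tau_0Z$, both $x$ and $\sigma$ cut out the effective Cartier divisor $\infty\times\tau_0Z$. So $x'$ is invertible there.

(c) In this case $C=V(x,s)$, so $\OO_{\Proj^1}(-1)\oplus E^\vee$ surjects onto $I$, and its pullback to $M$ surjects onto $\OO(-P)$. The first component of this surjection is $x'$, which vanishes on $B$. Thus $E^\vee\to\OO(-P)$ is surjective on $B$, and its dual is a line subbundle.
\end{proof}

\begin{prop}[Splitting principle]\label{Splitting}
Let $E_1,\dots,E_m$ be vector bundles on $Y$, and let $\alpha\in A(Y)$. Suppose that $g^*\alpha=0$ for every $g\colon Y'\to Y$ such that all $g^*E_i$ are flagged. Then $\alpha=0$.
\end{prop}

\begin{proof}
Flags are preserved by pullback, so we may treat the bundles one at a time and assume that there is just one, $E$, of rank $r$. Twisting by a line bundle does not change the hypothesis, so we may assume that $E$ is generated by sections $s_1,\dots,s_N$. We use induction on $r+N$, for all $Y$ at once. If $r=0$ or $N=0$, then $E=0$ is flagged and we take $g=\mathrm{id}$.

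Otherwise, apply Lemma \ref{Deformation} to $Z=V(s_N)$. On $Z$ the bundle $E$ is generated by $N-1$ sections, so $\alpha|_Z=0$ by induction. As $P\to Y$ factors through $Z$, we get $(q^*\alpha)|_P=0$. On $B$ the bundle $E$ has a line subbundle $L$. The quotient $E/L$ has rank $r-1$ and is generated by $N$ sections, and $E$ becomes flagged whenever $E/L$ does. So $(q^*\alpha)|_B=0$, again by induction. Therefore $\alpha=(q^*\alpha)|_Y=0$.
\end{proof}

\section{Relation to $K^0$}\label{Comparison}

We now write down a right inverse of $\omega$ and show that it is surjective.

\subsection{The Chern character}

\begin{cons}\label{Ch}
Let $E$ be a vector bundle of rank $r$ on $X$, and let $\pi\colon\Proj^r\times X\to X$ be the projection. With $t=\ell(\OO_{\Proj^r}(1))$, define
\begin{equation}\label{ChFormula}
ch(E)=r+1-\pi_!\Bigl(t\cdot e\bigl(\OO_{\Proj^r}(1)\otimes\pi^*E^\vee\bigr)\Bigr)\in A(X).
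\end{equation}
No choices are involved, and $ch$ commutes with pullbacks by base change.
\end{cons}

\begin{prop}\label{ChProps}
The formula (\ref{ChFormula}) defines a ring homomorphism $ch\colon K^0(X)\to A(X)$. We have $\omega\circ ch=\mathrm{id}$, and $ch\circ\omega$ fixes every Euler class.
\end{prop}

\begin{proof}
Suppose first that $E$ is flagged, with factors $L_1,\dots,L_r$. By (\ref{EulerFlag}), the class being pushed forward in (\ref{ChFormula}) is
$$t\prod_{i=1}^r\bigl(1-\ell(L_i)t^{-1}\bigr)=t-\sum_{i=1}^r\ell(L_i)+\sum_{m=1}^{r-1}a_mt^{-m}$$
for some $a_m\in A(X)$. The Euler characteristics of $\OO(1)$ and $\OO$ on $\Proj^r$ are $r+1$ and $1$, and that of $\OO(-m)$ is $0$ for $1\le m\le r$. So Corollary \ref{Chi} gives
\begin{equation}\label{ChFlag}
ch(E)=\ell(L_1)+\dots+\ell(L_r).
\end{equation}

Hence $ch(\OO)=1$, and $ch$ is additive on extensions of flagged bundles and multiplicative on their tensor products. By Proposition \ref{Splitting} the same holds for arbitrary bundles, so $ch$ defines a ring homomorphism by (K1).

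For flagged $E$, (\ref{ChFlag}) gives $\omega(ch(E))=\sum[L_i]=[E]$. The general case follows by pulling back to the flag bundle, using (K2). Finally, the ring homomorphism $ch\circ\omega$ fixes each $\ell(L)$ by (\ref{ChFlag}). It therefore fixes $e(E)$ for flagged $E$ by (\ref{EulerFlag}), and for all $E$ by Proposition \ref{Splitting}.
\end{proof}

\subsection{The Conner--Floyd theorem}

\begin{lem}\label{Embedding}
For every quasi-smooth closed embedding $Z\hookrightarrow Y$, we have $[Z]=ch(\omega[Z])$ in $A(Y)$.
\end{lem}

\begin{proof}
In the notation of Lemma \ref{Deformation}, let $\gamma=j_!(1)\in A(M)$. Then $\gamma|_Y=[Z]$, and $\gamma|_B=0$ by part (b) of that lemma. By Theorem \ref{BlowUp} (ii) and (iii), $\gamma|_P$ is the class of a section of the projective bundle $P\to Z$. Such a section is a vanishing locus, so $\gamma|_P$ is an Euler class. By Proposition \ref{ChProps}, the class $\gamma-ch(\omega(\gamma))$ thus vanishes on both $P$ and $B$. It vanishes on $Y$ by Lemma \ref{Deformation} (a).
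\end{proof}

\begin{thm}\label{Main}
For every quasi-projective derived scheme $X$ over $k$, the maps
$$\omega\colon\Z_m\otimes_\Laz\Omega^*(X)\to K^0(X)\quad\text{and}\quad\Z[\beta^{\pm1}]\otimes_\Laz\Omega^*(X)\to K^0(X)[\beta^{\pm1}]$$
are isomorphisms of rings.
\end{thm}

\begin{proof}
As $\omega\circ ch=\mathrm{id}$, for the first map it suffices to show that every generator $[V\to X]$ lies in the image of $ch$. Since $V$ is quasi-projective, the proper quasi-smooth map $V\to X$ factors as a quasi-smooth closed embedding $V\hookrightarrow\Proj^n\times X$ followed by the projection $\pi$. By (K2) we can write
$$\omega[V\to\Proj^n\times X]=\sum_{m=0}^n[\OO(-m)]\,\pi^*y_m$$
with $y_m\in K^0(X)$. Lemma \ref{Embedding} and Corollary \ref{Chi} now give
$$[V\to X]=\pi_![V\to\Proj^n\times X]=\sum_{m=0}^n\pi_!\bigl(t^{-m}\,\pi^*ch(y_m)\bigr)=ch(y_0).$$

The second map is a map of graded $\Z[\beta^{\pm1}]$-algebras whose reduction modulo $\beta-1$ is $\omega$. Since $\beta$ is a unit of degree $-1$, each graded piece of such an algebra maps isomorphically onto its reduction. So the second map is an isomorphism in every degree.
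\end{proof}

\begin{rem}
Since $\omega$ commutes with pushforwards, so does its inverse $ch$. The Riemann--Roch formula $ch\circ f_*=f_!\circ ch$ for proper quasi-smooth $f$, which is a step of the proofs in \cite{An1,An3}, is here a consequence of the theorem.
\end{rem}

\end{document}
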